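\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\la{\langle}
\def\ra{\rangle}
\def\indc{\mathbf{1}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Attractors for waves with Hamiltonians of degree 0:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colin de Verdi\`ere and Saint-Raymond proved that forced waves governed by a pseudo-differential operator of degree 0 with Morse--Smale dynamics concentrate on attractors. We give a short proof based on the spectral theorem and the calculus of principal symbols. One commutator estimate, away from the attractors, gives a closed differential inequality for the norm of the resolvent. The limiting absorption principle and the Sobolev exponent $-1/2$ both follow from this inequality.
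\end{abstract}

\section{Physical background}

The frequency of an internal or inertial wave depends on the direction of its wave vector, but not on its length. In a tank with a sloping wall, the rays of a given frequency then typically converge to limit cycles, and experiments show that a periodic forcing accumulates energy along these cycles \cite{MBS}.

Colin de Verdi\`ere and Saint-Raymond \cite{CSR} modelled this phenomenon by the equation
\begin{equation}\label{forced}
-i\partial_t u+Hu=fe^{-i\omega_0t},\qquad u_{|t=0}=0,
\end{equation}
where $H$ is a self-adjoint pseudo-differential operator of degree 0 on a torus and $f$ is smooth. Their main theorem says that the response has a limiting profile which is singular only on the stable cycles, and that its energy in general grows linearly. Our purpose is to give a simpler proof of this theorem.

\section{The mathematical scenario}

\subsection{The known proofs}

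The main difficulty is the limiting absorption principle: the resolvent $R(z)=(H-z)^{-1}$ must be shown to have H\"older continuous boundary values near $\omega_0$.

\medskip\noindent$\bullet$
In \cite{CSR}, an escape function is built from normal forms of the classical dynamics, and the sharp G\r{a}rding inequality gives access to Mourre theory \cite{mourre,JMP}. The singularities are then located by means of a normal form for the operator. Mourre's theorem has since received other proofs \cite{GJ,gerard}.

\medskip\noindent$\bullet$
Dyatlov and Zworski \cite{DZ} use propagation of singularities and the radial estimates of Melrose and Vasy \cite{melrose,vasy}, both at sources and at sinks. They remove the compact remainders by a uniqueness theorem for outgoing solutions, which needs a separate semiclassical argument, and they obtain the time asymptotics from the Lagrangian structure of the resolvent. This approach is pursued in \cite{wang,CWW}. Colin de Verdi\`ere \cite{CdV} combines Mourre theory with radial estimates to treat more general dynamics.

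\subsection{An inequality for the square of the resolvent}

We keep only one of these ingredients: for $\Im z>0$, the function $R(z)f$ is controlled away from the stable cycles by a weak norm of itself. By symmetry, $R(\bar z)f'$ is controlled away from the unstable cycles. At every point of phase space, one of the two factors in
$$\la R(z)^2f,f'\ra=\la R(z)f,R(\bar z)f'\ra$$
is therefore under control, and self-adjointness bounds the other. Since $R^2=dR/dz$, the function $N=1+\|R\|_{\cH^1\to\cH^{-1}}$ satisfies
$$|\nabla N|\le C\,N^{3/2}\,(\Im z)^{-1/2}.$$
Thus $N^{-1/2}$ is H\"older continuous of exponent $1/2$ up to the real axis. Above a real point, $N$ is either bounded or as large as $1/\Im z$, and the second case occurs only at an eigenvalue.

Splitting a power of the resolvent into incoming and outgoing parts is a classical way to prove that boundary values are differentiable, once they are known to exist \cite{JMP,IK}. The use of a differential inequality goes back to Mourre \cite{mourre}, who applies it to an auxiliary dissipative family. The step that we have not found in the literature is to use the splitting to prove that the boundary values exist.

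\section{Main results}

Let $X$ be a two-dimensional torus with a smooth density $dx$. We fix a metric with volume $dx$, and set $r(x,p)=|p|$ and $\Lambda=(1-\Delta)^{1/2}$. The $L^2$ product is linear in its first argument, $\|\cdot\|$ is the $L^2$ norm, and $\|u\|_s=\|\Lambda^su\|$ is the norm of the Sobolev space $\cH^s$. The assumptions are those of \cite{CSR}.

\medskip\noindent
{\bf (M0)} $H$ is a self-adjoint pseudo-differential operator of order 0, whose principal symbol $h$ is smooth and homogeneous of degree 0 on $T^*X\setminus0$.

\medskip\noindent
(In \cite{CSR} the subprincipal symbol is also required to vanish. As in \cite{DZ}, this will not be needed.) Let $\Sigma=h^{-1}(\omega_0)$, and identify its quotient by dilations with $Z=\Sigma\cap\{r=1\}$.

\medskip\noindent
{\bf (M1)} $dh\neq0$ on $\Sigma$, and the projection $Z\to X$ is a smooth finite covering.

\medskip\noindent
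In particular $\partial_ph\ne0$ on $\Sigma$, since otherwise $Z$ would be tangent to a fibre. The Hamiltonian field $X_h=\partial_ph\cdot\partial_x-\partial_xh\cdot\partial_p=\{h,\cdot\}$ therefore induces on $Z$ an oriented foliation $\cF$ without singular points.

\medskip\noindent
{\bf (M2)} $\cF$ is Morse--Smale: it has finitely many cycles, all hyperbolic, and every other leaf tends to a cycle at each end.

\medskip\noindent
By hyperbolicity, such a leaf goes from an unstable cycle to a stable one. We denote by $\Gamma_+$ and $\Gamma_-$ the disjoint closed cones of $\Sigma$ generated by the stable and by the unstable cycles.

\begin{Thm}[{\cite[Theorem 3.1]{CSR}}]\label{main}
Assume (M0), and assume (M1)(M2) at every energy in an open interval $I$.
\begin{itemize}
\item[(i)] Each compact subinterval of $I$ contains finitely many eigenvalues of $H$, counted with multiplicity.
\end{itemize}
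Suppose that $\omega_0\in I$ is not an eigenvalue, and let $u$ solve \eqref{forced} with $f\in C^\infty(X)$.
\begin{itemize}
\item[(ii)] The limit $u_\infty=(H-\omega_0-i0)^{-1}f$ exists in $\cH^{-s}$ for all $s>1/2$, and $WF(u_\infty)\subset\Gamma_+$.
\item[(iii)] One has
$$u(t)e^{i\omega_0t}=u_\infty+b(t)+\epsilon(t),$$
where $b:\R\to L^2$ is bounded and its Fourier transform vanishes near $0$, and $\epsilon(t)\to0$ in $\cH^{-s}$ as $t\to+\infty$ for all $s>1/2$. Every decomposition with these properties has the same constant term $u_\infty$.
\item[(iv)] The energy satisfies $\|u(t)\|^2=ct+o(t)$, with $c=2\Im\la u_\infty,f\ra$. Either $c>0$ and $u_\infty\notin L^2$, or $u_\infty$ is smooth and the energy is bounded.
\end{itemize}
\end{Thm}

\begin{Rmk}\label{wording}
The wording differs from that of \cite{CSR} in three places. The exceptional case in (iv) is described there as $u_\infty=0$, which must be understood modulo smooth functions. Uniqueness in (iii) can hold for $b$ only modulo terms tending to $0$. Finiteness in (i) holds on all of $I$ if the assumptions hold on $\bar I$, but not in general. The appendix shows that the literal readings are false.
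\end{Rmk}

We write $\Psi^k$ for the operators with symbols in $S^k_{1,0}$, and $WF'(A)$ for the microlocal support of $A$. The following basic facts \cite[\S18.1]{hormander} are all the microlocal analysis we use.
\begin{itemize}
\item[(P1)] Operators in $\Psi^k$ map $\cH^s$ to $\cH^{s-k}$. Principal symbols multiply, and determine operators modulo lower order. A commutator is one order lower than the product, and $i[H,A]$ has principal symbol $\{h,a\}$ if $A$ has principal symbol $a$. Moreover $WF'(AB)\subset WF'(A)\cap WF'(B)$.
\item[(P2)] A real homogeneous function $a$ is the principal symbol of a symmetric operator $\Op(a)$ with $WF'(\Op(a))\subset\supp a$. One can take $\Op$ linear, with $\Op(1)-1$ smoothing.
\item[(P3)] If $A\in\Psi^k$, and $B\in\Psi^l$ is elliptic on $WF'(A)$, then $A=A'B+S$ with $A'\in\Psi^{k-l}$ and $S$ smoothing.
\end{itemize}
Recall also that $\Lambda^s\in\Psi^s$ has principal symbol $r^s$. Replacing $H$ by $H-\omega_0$ and $u$ by $e^{i\omega_0t}u$, {\bf we assume from now on that $\omega_0=0$}. We set
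$$R(z)=(H-z)^{-1},\qquad \Omega^\pm_\delta=\{z:\ |z|<\delta,\ \pm\Im z>0\}.$$

\section{From the resolvent to the long time behaviour}

We begin with the reduction to a stationary problem. The argument is essentially that of \cite[Sections 2.1 and 4]{CSR}.

\begin{Lem}\label{time}
Let $f\in C^\infty(X)$ and $\delta>0$. Assume that, for every $s\in(1/2,1]$, the map $z\mapsto R(z)f\in\cH^{-s}$ is H\"older continuous on $\Omega^+_\delta$ and on $\Omega_\delta^-$. Then Theorem \ref{main}(iii) holds with $u_\infty=R(+i0)f$, and $\|u(t)\|^2/t\to2\Im\la u_\infty,f\ra$.
\end{Lem}

\begin{proof}
Let $J=[-\delta/2,\delta/2]$. By Stone's formula, the spectral measure of $f$ has on $J$ the density
$$\nu(\lambda)=\frac1{2i\pi}\big(R(\lambda+i0)f-R(\lambda-i0)f\big).$$
It is H\"older continuous, so $\nu(\lambda)=\nu(0)+\lambda\nu_1(\lambda)$ with $\nu_1\in L^1(J,\cH^{-s})$. Put $u_1=H^{-1}\indc_{\R\setminus J}(H)f\in L^2$ and $b(t)=-e^{-itH}u_1$. This function $b$ has the required properties, and
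$$u(t)=\frac{1-e^{-itH}}Hf=b(t)+u_1+i\nu(0)\int_J\frac{\sin t\lambda}\lambda\,d\lambda+\int_J(1-e^{-it\lambda})\nu_1(\lambda)\,d\lambda .$$
By the Riemann--Lebesgue lemma, $u(t)-b(t)\to u_1+i\pi\nu(0)+\int_J\nu_1$ in $\cH^{-s}$. This is also the limit, as $\eta\to0^+$, of
$$R(i\eta)f=R(i\eta)\indc_{\R\setminus J}(H)f+\int_J\frac{\nu(0)+\lambda\nu_1(\lambda)}{\lambda-i\eta}\,d\lambda,$$
which proves the decomposition.

If $u=\tilde u_\infty+\tilde b+\tilde\epsilon$ is another one, choose a Schwartz function $\chi(t)$ of integral 1 whose Fourier transform is supported close enough to $0$. Then $0=\chi*(b-\tilde b)(t)\to\tilde u_\infty-u_\infty$ as $t\to+\infty$.

Finally, the substitution $\sigma=t\lambda$ and dominated convergence give
$$\frac{\|u(t)\|^2}t=O\Big(\frac1t\Big)+\int_{tJ}\frac{|1-e^{-i\sigma}|^2}{\sigma^2}\la\nu(\sigma/t),f\ra\,d\sigma\ \longrightarrow\ 2\pi\la\nu(0),f\ra ,$$
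and this limit equals $2\Im\la u_\infty,f\ra$.
\end{proof}

\section{A differential inequality for the resolvent}

This section is the core of the proof. It uses no pseudo-differential calculus.

\begin{Thm}\label{lap}
Assume that there are bounded self-adjoint operators $A_\pm$ on $L^2$, with $A_++A_-=1$, such that
\begin{equation}\label{hyp}
\|A_\pm R(z)f\|\le C\big(\|f\|_1+\|R(z)f\|_{-1}\big)\qquad\hbox{for } f\in\cH^1,\ z\in\Omega_\delta^\pm .
\end{equation}
Then $H$ has finitely many eigenvalues in $(-\delta,\delta)$, counted with multiplicity. If $0$ is not one of them, there is $\delta'>0$ such that, for every $s\in(1/2,1]$, the map $z\mapsto R(z)\in L(\cH^1,\cH^{-s})$ is H\"older continuous of exponent $s-1/2$ on $\Omega^+_{\delta'}$ and on $\Omega^-_{\delta'}$.
\end{Thm}

We need an elementary observation of Hardy and Littlewood. For a locally Lipschitz map $F$ with values in a Banach space, let $|\nabla F|(z)=\limsup_{z'\to z}\|F(z')-F(z)\|/|z'-z|$.

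\begin{Lem}\label{HL}
If $|\nabla F|\le C(\Im z)^{\alpha-1}$ on $\Omega_\delta^+$, with $0<\alpha<1$, then $F$ is H\"older continuous of exponent $\alpha$ on $\Omega^+_{\delta/3}$. In particular it extends continuously to the closure of that set.
\end{Lem}

\begin{proof}
Let $\ell=|z-z'|$, and follow the broken line $z,\ z+i\ell,\ z'+i\ell,\ z'$. Each vertical side contributes at most $C\ell^\alpha/\alpha$, and the middle side at most $C\ell^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lap}]
$\bullet$ {\it The eigenvalues.} Let $\Pi_\omega$ be the orthogonal projector on $\ker(H-\omega)$. By the spectral theorem,
\begin{equation}\label{strong}
\mp i\eta R(\omega\pm i\eta)\to\Pi_\omega\quad\hbox{strongly on $L^2$ as }\eta\to0^+ .
\end{equation}
For $|\omega|<\delta$, multiply \eqref{hyp} at $z=\omega\pm i\eta$ by $\eta$, pass to the limit and add. This gives $\|\Pi_\omega f\|\le2C\|\Pi_\omega f\|_{-1}$ for $f\in\cH^1$, hence for $f\in L^2$. Normalized eigenfunctions are thus bounded below in $\cH^{-1}$. An infinite orthonormal sequence tends to $0$ in $\cH^{-1}$, so the first assertion follows.

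\medskip\noindent
$\bullet$ {\it The differential inequality.} Let $\|\cdot\|_*$ be the norm of $L(\cH^1,\cH^{-1})$, which is invariant under taking adjoints, and put
$$N(z)=1+\|R(z)\|_*=N(\bar z).$$
Let $z\in\Omega_\delta^+$, $\eta=\Im z$ and $\|f\|_1,\|f'\|_1\le1$. The identity $\eta\|R(z)f\|^2=\Im\la R(z)f,f\ra$ and its analogue at $\bar z$ give
\begin{equation}\label{L2}
\|R(z)f\|,\ \|R(\bar z)f'\|\le (N/\eta)^{1/2}.
\end{equation}
By \eqref{hyp}, both $\|A_+R(z)f\|$ and $\|A_-R(\bar z)f'\|$ are at most $CN$. Since
$$\la R(z)^2f,f'\ra=\la A_+R(z)f,R(\bar z)f'\ra+\la R(z)f,A_-R(\bar z)f'\ra$$
and $dR/dz=R^2$, we obtain
\begin{equation}\label{key}
|\nabla N|(z)\le\|R(z)^2\|_*\le2C\,N(z)^{3/2}\,\eta^{-1/2}.
\end{equation}

\medskip\noindent
$\bullet$ {\it The uniform bound.} By \eqref{key}, the function $F=N^{-1/2}$ satisfies $|\nabla F|\le C\eta^{-1/2}$. By Lemma \ref{HL}, it is H\"older continuous of exponent $1/2$ up to the real axis near $0$. Suppose that $F(0)=0$. Then $F(i\eta)\le C'\eta^{1/2}$, so $\eta N(i\eta)$ is bounded below by a positive constant.

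Now assume that $\Pi_0=0$. By \eqref{strong}, the contractions $\eta R(i\eta)$ tend to $0$ strongly. They do so uniformly on the unit ball of $\cH^1$, which is compact in $L^2$. Hence $\eta N(i\eta)\to0$. It follows that $F(0)>0$, so $N$ is bounded on $\Omega^+_{3\delta'}$ for some $\delta'\in(0,\delta/3)$.

\medskip\noindent
$\bullet$ {\it The exponent $-1/2$.} For $z\in\Omega^+_{3\delta'}$ and $\|f\|_1\le1$, the bounds \eqref{key} and \eqref{L2} now give
$$\|R(z)^2f\|_{-1}\le C'\eta^{-1/2},\qquad\|R(z)^2f\|\le\eta^{-1}\|R(z)f\|\le C'\eta^{-3/2}.$$
Since $\|v\|_{-s}\le\|v\|_{-1}^s\|v\|^{1-s}$, we get $\|R(z)^2f\|_{-s}\le C'\eta^{s-3/2}$, and Lemma \ref{HL} applies to $R$ with $\alpha=s-1/2$. The same bounds hold at $\bar z$.
\end{proof}

\section{Estimates for the wave operator}

It remains to prove \eqref{hyp}, together with the higher order versions which will locate the singularities. In this section $0$ is allowed to be an eigenvalue.

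\subsection{Construction of escape functions}

\begin{Prop}\label{escape}
Let $K\subset T^*X\setminus0$ be a closed cone disjoint from $\Gamma_+$. There is a smooth real function $q$ on $T^*X\setminus0$, homogeneous of degree $1$, such that
$$\{h,q\}>0\hbox{ on }\Sigma,\qquad q>0\hbox{ on }\Gamma_+,\qquad q<0\hbox{ on }K.$$
\end{Prop}

We obtain $q$ by averaging $r$ along the flow, a device familiar from hyperbolic dynamics \cite{mane,lewowicz}. The Liouville measure is used as in \cite[Section 3]{CdV}.

\begin{proof}
$\bullet$ {\it Every orbit is unbounded.} The field $rX_h$ commutes with dilations. On $\Sigma\simeq(0,\infty)\times Z$, its flow is therefore complete and has the form
$$\Phi_t(r,\theta)=\big(\rho_t(\theta)\,r,\ \phi_t(\theta)\big),\qquad \rho_{t+t'}(\theta)=\rho_{t'}(\phi_t(\theta))\,\rho_t(\theta),$$
where the orbits of $\phi_t$ are the leaves of $\cF$. The Liouville measure $|dx\,dp/dh|$ on $\Sigma$ is homogeneous of degree 2, so it equals $r\,dr\,d\mu$ for a smooth positive density $\mu$ on $Z$. As $X_h$ preserves this measure, $rX_h$ preserves $dr\,d\mu$. Hence $1/\rho_t$ is the Jacobian of $\phi_t$ with respect to $\mu$.

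On a cycle of period $\tau$, the Jacobian of $\phi_\tau$ is the modulus of the derivative of the Poincar\'e map. So $\rho_\tau$ exceeds a constant larger than $1$ near a stable cycle, and so does $\rho_{-\tau}$ near an unstable one. Every leaf either tends to a stable cycle or is an unstable cycle. Therefore
\begin{equation}\label{unbounded}
\sup_{t\in\R}\rho_t(\theta)=\infty\ \hbox{ for all }\theta\in Z,\qquad\quad \lim_{t\to\mp\infty}r\circ\Phi_t=0\ \hbox{ on }\Gamma_\pm .
\end{equation}

\medskip\noindent
$\bullet$ {\it Averaging.} Since $Z$ is compact, there is $T_0$ such that every $\theta$ satisfies $\rho_t(\theta)>2$ for some $|t|\le T_0$. Iterating, we find for each $\theta$ a sequence of times with $t_0=0$, $|t_{j+1}-t_j|\le T_0$ and $\rho_{t_j}(\theta)\ge2^j$. This sequence is unbounded. Given $T>0$, the first $t_j$ outside $(-T,T)$ lies within $T_0$ of $T$ or of $-T$, and has index $j\ge T/T_0$. Thus
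$$\rho_T+\rho_{-T}\ge 2^{T/T_0}\min\{\rho_t(\theta):\ |t|\le T_0,\ \theta\in Z\}>2$$
on $Z$, if $T$ is large. Define on $\Sigma$
$$q_0=\int_0^T\big(r\circ\Phi_t-r\circ\Phi_{-t}\big)\,dt .$$
This function is homogeneous of degree 1, and $\{h,q_0\}=\rho_T+\rho_{-T}-2>0$.

\medskip\noindent
$\bullet$ {\it The signs.} The function $q_0$ increases strictly along orbits, and $|q_0|\le Cr$. By \eqref{unbounded}, $\pm q_0>0$ on $\Gamma_\pm$. The open cones $\{q_0\circ\Phi_{-t}<0\}$ increase with $t$. They cover $\Sigma\setminus\Gamma_+$, because there every leaf tends backwards to an unstable cycle. By compactness, one of them contains $K\cap\Sigma$.

For this $t$, extend $q_0\circ\Phi_{-t}$ to a smooth function $q_1$ on $T^*X\setminus0$, homogeneous of degree 1, and put $q=q_1-\kappa rh^2$. The last term changes neither $q_1$ nor $\{h,q_1\}$ on $\Sigma$, and it makes $q$ negative on all of $K$ when $\kappa$ is large.
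\end{proof}

\subsection{The estimate away from the attractors}

The next estimate is known: it follows by combining the radial source estimate, propagation of singularities and elliptic regularity \cite{DZ,CWW}. We prove it directly by one positive commutator computation, with an exponential cutoff of the usual kind.

\begin{Prop}\label{source}
Let $k\ge-1$ be an integer, and let $A\in\Psi^k$ satisfy $WF'(A)\cap\Gamma_\pm=\emptyset$. There are $C,\delta>0$ such that
$$\|Au\|\le C\big(\|(H-z)u\|_{k+1}+\|u\|_{-1}\big)\qquad\hbox{for }u\in C^\infty(X),\ z\in\Omega_\delta^\pm .$$
\end{Prop}

\begin{proof}
Changing $(H,z)$ into $(-H,-z)$ exchanges $\Gamma_+$ and $\Gamma_-$, so we only treat the sign $+$. The case $k=-1$ is contained in (P1). Let $k\ge0$, and assume the result for all admissible operators of order $k-1$.

\medskip\noindent
$\bullet$ {\it An identity between symbols.} Take $q$ from Proposition \ref{escape} with $K=WF'(A)$, and write $\dot a=\{h,a\}$. Multiplying $q$ by a large constant, we may assume that $\dot q>2|\dot r|$ on $\Sigma$. Define
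$$w=|q|^{k-1/2}e^{r/q}\ \hbox{ where }q<0,\qquad w=0\ \hbox{ where }q\ge0 .$$
This function is smooth, homogeneous of degree $k-1/2$, and positive on $WF'(A)$. Logarithmic differentiation of $qw$ gives
$$-q\,\{h,qw\}=mw,\qquad m=r\dot q-q\big((k+\tfrac12)\dot q+\dot r\big).$$
We have $m>0$ on $\Sigma\cap\{q\le0\}$. For $\kappa$ large, $m+\kappa rh^2$ is then positive on the closed cone $\{q\le0\}$. It coincides there with $g^2$, for some smooth function $g$ of degree $1/2$ which is positive on all of $T^*X\setminus0$. Hence
$$g^2w=-q\,\{h,qw\}+\kappa rh^2w .$$
Let $G=\Op(g)$, $Q=\Op(q)$ and $W=\Op(w)$. By (P1) and (P2),
\begin{equation}\label{identity}
G^2W=-Q\,i[H,QW]+\kappa\Lambda HWH+E,
\end{equation}
where $E\in\Psi^{k-1/2}$, and $WF'(E)\subset\{q\le0\}$ is disjoint from $\Gamma_+$.

\medskip\noindent
$\bullet$ {\it The energy estimate.} Put $v=Wu$, $f=(H-z)u$ and $Y=\|f\|_{k+1}+\|u\|_{-1}$. We apply \eqref{identity} to $u$, pair with $v$, and take real parts. The left side gives $\|Gv\|^2$.

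Since $[H,QW]u=(H-z)Qv-QWf$ and $\Im z>0$, the first term on the right gives
$$\Im\la[H,QW]u,Qv\ra=-(\Im z)\|Qv\|^2-\Im\la Q^2Wf,v\ra\le C\|f\|_{k+1}\|v\|_{1/2}.$$
Since $WHu=Wf+zv$, the second term gives at most
$$C\big(\|f\|_k+|z|\,\|v\|_{1/2}\big)\|v\|_{1/2}.$$
For the third, the induction hypothesis applies to $\Lambda^{-1/2}E\in\Psi^{k-1}$, so that
$$|\la Eu,v\ra|\le\|\Lambda^{-1/2}Eu\|\,\|v\|_{1/2}\le CY\|v\|_{1/2}.$$
As $G$ is elliptic, (P3) gives $\|v\|_{1/2}\le C(\|Gv\|+\|u\|_{-1})$. Altogether
$$\|v\|_{1/2}^2\le CY\|v\|_{1/2}+C|z|\,\|v\|_{1/2}^2+CY^2,$$
so $\|v\|_{1/2}\le C'Y$ if $\delta$ is small. Finally $W$ is elliptic on $WF'(A)$, and (P3) gives $\|Au\|\le C(\|v\|_{1/2}+\|u\|_{-1})$.
\end{proof}

\section{Description of $u_\infty$ and proof of Theorem \ref{main}}

\noindent$\bullet$ {\it Eigenvalues and asymptotics.} Choose a real function $a$ of degree 0, equal to $0$ near $\Gamma_+$ and to $1$ near $\Gamma_-$. The operators $A_+=\Op(a)$ and $A_-=1-A_+$ satisfy $WF'(A_\pm)\cap\Gamma_\pm=\emptyset$. For $z\notin\R$ the operator $H-z$ is elliptic, so $R(z)f$ is smooth when $f$ is. Proposition \ref{source} with $k=0$ therefore gives \eqref{hyp} for smooth $f$, and by density for $f\in\cH^1$.

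Theorem \ref{lap} thus applies at every energy of $I$, and (i) follows by compactness. Assume now that $0$ is not an eigenvalue, and let $f$ be smooth. The limits $R(\pm i0)f$ exist in $\cH^{-s}$ for all $s>1/2$. Lemma \ref{time} gives (iii) and the asymptotics of the energy in (iv).

\medskip\noindent$\bullet$ {\it The wavefront set.} Let $A\in\Psi^0$ satisfy $WF'(A)\cap\Gamma_\pm=\emptyset$. Since $R(\pm i\eta)f$ stays bounded in $\cH^{-1}$ as $\eta\to0^+$, Proposition \ref{source} shows that $\Lambda^kAR(\pm i\eta)f$ stays bounded in $L^2$, for each $k\ge0$. Hence $AR(\pm i0)f$ is smooth, which means that
\begin{equation}\label{WF}
WF\big(R(\pm i0)f\big)\subset\Gamma_\pm .
\end{equation}
This completes the proof of (ii).

\medskip\noindent$\bullet$ {\it The alternative.} On $C^\infty(X)$, consider the nonnegative Hermitian form
$$S(f,f')=\frac1i\big\la R(+i0)f-R(-i0)f,\ f'\big\ra=\lim_{\eta\to0^+}2\eta\,\la R(i\eta)f,R(i\eta)f'\ra .$$
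We have $c=S(f,f)\ge0$. If $c=0$, the Cauchy--Schwarz inequality gives $S(f,f')=0$ for all $f'$, so $u_\infty=R(+i0)f=R(-i0)f$. By \eqref{WF}, its wavefront set lies in $\Gamma_+\cap\Gamma_-=\emptyset$, and $u_\infty$ is smooth.

Conversely, suppose that $u_\infty\in L^2$. Since $Hu_\infty=f$, the solution $u(t)=(1-e^{-itH})u_\infty$ is bounded in $L^2$, and $c=0$. This proves (iv). \qed

\section{Conclusion}

Theorem \ref{main} follows from the single microlocal estimate of Proposition \ref{source} and from the inequality \eqref{key}. The proof needs no normal form, conjugate operator theory or sharp G\r{a}rding inequality. It also needs no radial sink estimate and no uniqueness theorem for outgoing solutions.

The geometry enters only through Proposition \ref{escape}. The proof is therefore unchanged on any closed surface, provided that $\Sigma$ is nondegenerate and $\cF$ is Morse--Smale without singular points. We have not reproved the finer description of $u_\infty$ as a Lagrangian distribution, which is a separate result (see \cite[Theorem 7.1]{CSR} and \cite{DZ}).

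\appendix
\section{Appendix: the wording of the theorem}

We justify Remark \ref{wording}. These examples play no role in the proof. Let $\varphi\ne0$ be a smooth function on $X$.

\medskip\noindent$\bullet$
If $f=(H-\omega_0)\varphi$, then $u_\infty=\varphi$. It is nonzero and belongs to $L^2$, and the energy is bounded.

\medskip\noindent$\bullet$
Let $\beta\neq0$ be a Schwartz function whose Fourier transform vanishes near $0$. The pair $(b+\beta\varphi,\ \epsilon-\beta\varphi)$ has the same properties as $(b,\epsilon)$.

\medskip\noindent$\bullet$
On $(\R/2\pi\mathbb Z)^2$, take the symbol $h_0=p_2/|p|-\frac12\cos x_1$ of \cite{DZ}. It satisfies (M1)(M2) for $|\omega|<1/2$, with cycles over the circles $\cos x_1=-2\omega$. Let $F$ be smooth, with $F'>0$ on $(-\infty,1/4)$ and $F=0$ on $[1/4,\infty)$. Let $H_1$ be the Weyl quantization of $F(h_0)$, cut off near $p=0$. It satisfies all the assumptions of \cite{CSR} on $I=(F(-1/2),0)$.

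For $j\ge1$, let $P_j$ be the orthogonal projector on $e^{ijx_2}$, and let $P=\sum_jP_j$. The symbol of $H_1$ vanishes for $p_2\ge\frac34|p|$, so $H_1P$ is smoothing. The operator
$$H=(1-P)H_1(1-P)-\sum_{j\ge1}e^{-j}P_j$$
thus differs from $H_1$ by a smoothing operator, and satisfies the same assumptions. Infinitely many of its eigenvalues $-e^{-j}$ lie in $I$.

\end{document}
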